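\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{assumptionRE}{Assumption RE($s$)}
\newtheorem*{assumptionC}{Assumption C}

\title{A short proof of the error bounds\\ for the matrix uncertainty selector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the errors-in-variables model
\[
y=X\theta^*+\xi,\qquad Z=X+\Xi,
\]
an $s$-sparse vector $\theta^*$ has to be estimated from $y$ and $Z$
alone. Rosenbaum and Tsybakov introduced the MU-selector for this
problem and bounded its prediction, $\ell_q$ and sup-norm errors. We
derive all these bounds from one number, the root mean square of the
$s$ largest coordinates of the error. The proof is self-contained and
applies the restricted eigenvalue assumption only once. It needs this
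assumption at order $s$ rather than $2s$, and it gives constants that
cannot be lowered.
\end{abstract}

\noindent\textit{AMS subject classification.} 62J05.\\
\textit{Key words and phrases.} MU-selector, errors-in-variables model,
sparsity, restricted eigenvalue, coherence.

\section{Introduction}\label{intro}

Let a vector $y\in\mathbb{R}^n$ and an $n\times p$ matrix $Z$ be
generated by
\begin{equation}\label{model}
y=X\theta^*+\xi,\qquad Z=X+\Xi .
\end{equation}
The design $X$ and the noise terms $\xi,\Xi$ are not observed. The
parameter $\theta^*$ lies in a known set $\Theta\subseteq\mathbb{R}^p$
and is $s$-sparse: at most $s$ of its coordinates differ from zero,
$1\le s\le p$. Of the noise we ask only that
\begin{equation}\label{noise}
\Bigl|\frac1n Z^T\xi\Bigr|_\infty\le\varepsilon,\qquad
|\Xi|_\infty\le\delta .
\end{equation}
We write $|\cdot|_q$ for the $\ell_q$-norm, taken entrywise for
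matrices, so that $|Av|_\infty\le|A|_\infty|v|_1$. The arguments below
are deterministic. For random noise they apply on the event
(\ref{noise}).

Rosenbaum and Tsybakov \cite{rt10} call \textit{matrix uncertainty
selector}, or \textit{MU-selector}, any solution $\hat\theta$ of
\begin{equation}\label{mu}
\min\Bigl\{|\theta|_1:\ \theta\in\Theta,\
\Bigl|\frac1n Z^T(y-Z\theta)\Bigr|_\infty\le
(1+\delta)\delta|\theta|_1+\varepsilon\Bigr\}.
\end{equation}
The case $\delta=0$, $\Theta=\mathbb{R}^p$ is the Dantzig selector
\cite{ct}. Put
\[
\Delta=\hat\theta-\theta^*,\qquad \Psi=X^TX/n,\qquad
\nu=2(2+\delta)\delta|\theta^*|_1+2\varepsilon .
\]
Their main theorem \cite[Theorem 3]{rt10} says that, if $\Psi$ has unit
diagonal, then
\begin{align}
|\Delta|_1&\le\frac{4\nu s}{\kappa^2},\quad
\frac1n|X\Delta|_2^2\le\frac{4\nu^2s}{\kappa^2}
&&\text{under RE($s$)},\label{old1}\\
|\Delta|_q^q&\le\Bigl(\frac{4\nu}{\kappa^2}\Bigr)^qs,\quad 1<q\le2,
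&&\text{under RE($2s$)},\label{old2}\\
|\Delta|_\infty&<\frac{3\alpha+1}{3(\alpha-1)}\,\nu
&&\text{under C with }\rho<\frac1{3\alpha s},\ \alpha>1.\label{old3}
\end{align}
The restricted eigenvalue assumption RE and the coherence assumption C,
with their constants $\kappa$ and $\rho$, are recalled in
Section~\ref{sec2}. For $\nu=0$, the strict inequality (\ref{old3}) has
to be read as $\Delta=0$.

The proof in \cite{rt10} checks that $\theta^*$ is feasible, bounds
$|\Psi\Delta|_\infty$ by a separate four-term decomposition, and then
refers to the proof of Theorem 7.1 in \cite{brt}. That argument has
three stages. It bounds the $\ell_1$ error using the support of
$\theta^*$. It then adds a second block of $s$ indices and applies a
higher order RE assumption to bound the $\ell_2$ error. Finally, it
interpolates. The bound (\ref{old3}) requires in addition that C
implies RE (cf.\ \cite{brt,l}). The shortest later treatment that we
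know is \cite{rt13}, written for a compensated version of (\ref{mu}).
It expresses the errors through the sensitivities of \cite{gt} and
quotes three separate lower bounds on them, one for each of
(\ref{old1})--(\ref{old3}).

We make two changes. First, a single residual identity, evaluated at
$\theta^*$ and at $\hat\theta$, gives both feasibility and the bound on
$|\Psi\Delta|_\infty$. Second, we do not estimate the norms of $\Delta$
one after another. We estimate only the root mean square $m$ of its $s$
largest coordinates. It satisfies
\[
|\Delta|_q^q\le2sm^q\quad(1\le q\le2)
\qquad\text{and}\qquad
\kappa^2sm^2\le\frac1n|X\Delta|_2^2\le2\nu sm,
\]
and these two relations contain (\ref{old1}) and (\ref{old2}). The
second block of indices, Assumption RE($2s$), the separate $\ell_2$
estimate and the interpolation between error bounds all drop out. The
sup-norm bound takes one more line and does not pass through RE.

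The elementary facts behind this are known. The cone inequality for
$\ell_1$ minimizers goes back to \cite{dh}. Zhou \cite{z} transferred
it to the $s$ largest coordinates and obtained $\ell_2$ bounds for the
Dantzig selector under RE($s$). The case $q=2$ of our
Lemma~\ref{lem} is in Rudelson and Zhou \cite{rz}, and a comparison of
the $q$th powers of the largest and the remaining coordinates is in Cai
and Zhang \cite{cz}. Our sup-norm line is the coherence bound of Gautier
and Tsybakov \cite{gt}, as used in \cite{rt13}, with $2s-1$ in place of
$2s$. The contribution of this note is the reduction of the whole
theorem to $m$. No outside result is used in the proofs.

The main result is Theorem~\ref{main} in Section~\ref{sec3}. Its proof
depends only on Lemma~\ref{lem}. The rest of the note shows that the
same argument covers the companion Theorems 1 and 4 of \cite{rt10}, and
that the constants of Theorem~\ref{main} are sharp.

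\section{Linear equations with a perturbed matrix}\label{sec2}

For $v\in\mathbb{R}^p$ and $J\subseteq\{1,\ldots,p\}$, let $v_J$ be $v$
with its coordinates outside $J$ replaced by zero. The two conditions
on the design come from \cite{brt} and \cite{det}, respectively.

\begin{assumptionRE}
For some $\kappa>0$ we have $v^T\Psi v\ge\kappa^2|v_J|_2^2$ whenever
$|J|\le s$ and $|v_{J^c}|_1\le|v_J|_1$.
\end{assumptionRE}

\begin{assumptionC}
For some $0\le\rho<1$ we have $\Psi_{jj}=1$ for all $j$ and
$|\Psi_{ij}|\le\rho$ for all $i\ne j$.
\end{assumptionC}

Sparsity will enter only through the following lemma.

\begin{lemma}\label{lem}
Let $\theta^*$ be $s$-sparse, $|\hat\theta|_1\le|\theta^*|_1$ and
$\Delta=\hat\theta-\theta^*$. Let $K$ index $s$ coordinates of $\Delta$
that are largest in absolute value, and put $m=|\Delta_K|_2/\sqrt s$.
Then
\begin{gather}
|\Delta_{K^c}|_1\le|\Delta_K|_1\le sm,\label{cone}\\
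|\Delta|_q^q\le2sm^q,\qquad 1\le q\le2.\label{norms}
\end{gather}
\end{lemma}

\begin{proof}
If $J$ is the support of $\theta^*$, then
\[
|\Delta_{J^c}|_1=|\hat\theta|_1-|\hat\theta_J|_1
\le|\theta^*_J|_1-|\hat\theta_J|_1\le|\Delta_J|_1 .
\]
Thus $J$ carries at least half of $|\Delta|_1$, and a fortiori so does
$K$. Jensen's inequality gives $|\Delta_K|_q^q\le sm^q$, which for
$q=1$ completes (\ref{cone}). Outside $K$ we have $|\Delta_j|\le m$,
hence also $|\Delta_{K^c}|_q^q\le m^{q-1}|\Delta_{K^c}|_1\le sm^q$.
\end{proof}

We first apply the lemma with $\xi=0$. In this case \cite{rt10} replaces
(\ref{mu}) by
\begin{equation}\label{mu0}
\min\{|\theta|_1:\ \theta\in\Theta,\
|y-Z\theta|_\infty\le\delta|\theta|_1\}.
\end{equation}

\begin{theorem}\label{noiseless}
Let (\ref{model}) and (\ref{noise}) hold with $\xi=0$ and an $s$-sparse
$\theta^*\in\Theta$. Let $\hat\theta$ solve (\ref{mu0}), and put
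$r=2\delta|\hat\theta|_1$.
\begin{enumerate}
\item[\textup{(i)}] For any $X$, we have $|X\Delta|_2^2/n\le r^2$.
\item[\textup{(ii)}] Under Assumption \textup{RE($s$)},
$|\Delta|_q\le(2s)^{1/q}\,r/(\kappa\sqrt s)$ for $1\le q\le2$.
\item[\textup{(iii)}] Under Assumption \textup{C} with $3\rho s<1$,
$|\Delta|_\infty\le\bigl(1+2\rho\sqrt{s/(1-3\rho s)}\bigr)r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $y-Z\theta^*=-\Xi\theta^*$, the vector $\theta^*$ is feasible and
Lemma~\ref{lem} applies. Each coordinate of
$X\Delta=(Z\hat\theta-y)-\Xi\hat\theta$ is at most $r$ in absolute
value, which gives (i). By (\ref{cone}) and RE($s$) we have
$\kappa^2sm^2\le r^2$, and (\ref{norms}) gives (ii). For (iii) we argue
as in \cite{brt,rt10}. Discarding $\Delta_{K^c}^T\Psi\Delta_{K^c}\ge0$,
we get
\[
r^2\ge\Delta^T\Psi\Delta\ge
sm^2-\rho|\Delta_K|_1^2-2\rho|\Delta_K|_1|\Delta_{K^c}|_1
\ge(1-3\rho s)sm^2 .
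\]
Moreover, $|\Psi\Delta|_\infty\le r$ by (i) and the Cauchy--Schwarz
inequality. It remains to note that
$|\Delta|_\infty\le|\Psi\Delta|_\infty+\rho|\Delta|_1\le r+2\rho sm$.
\end{proof}

\begin{remark}
Taking $q=1,2$ and $\rho<(3\alpha s)^{-1}$ yields Theorem 1 of
\cite{rt10}. In its $\ell_2$ bound, the constant $4$ becomes $2\sqrt2$
and RE($2s$) becomes RE($s$).
\end{remark}

\section{Regression with a perturbed design matrix}\label{sec3}

We return to arbitrary $\xi$ and to the selector (\ref{mu}).

\begin{theorem}\label{main}
Let (\ref{model}) and (\ref{noise}) hold with an $s$-sparse
$\theta^*\in\Theta$, and let $\Psi$ have unit diagonal. Every solution
$\hat\theta$ of (\ref{mu}) satisfies the following bounds, where
$\nu=2(2+\delta)\delta|\theta^*|_1+2\varepsilon$.
\begin{enumerate}
\item[\textup{(i)}] Under Assumption \textup{RE($s$)}, for all
$1\le q\le2$,
\begin{equation}\label{new1}
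|\hat\theta-\theta^*|_q^q\le2s\Bigl(\frac{2\nu}{\kappa^2}\Bigr)^q,
\qquad
\frac1n|X(\hat\theta-\theta^*)|_2^2\le\frac{4\nu^2s}{\kappa^2}.
\end{equation}
\item[\textup{(ii)}] Under Assumption \textup{C} with
$\gamma=1-(2s-1)\rho>0$,
\begin{equation}\label{new2}
|\hat\theta-\theta^*|_\infty\le\frac{\nu}{\gamma}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Write $b(\theta)=(1+\delta)\delta|\theta|_1+\varepsilon$. By the
Cauchy--Schwarz inequality $|\Xi^TX/n|_\infty\le\delta$, and therefore
$|Z^T\Xi/n|_\infty\le\delta+\delta^2$. Hence, for every $\theta$,
\begin{equation}\label{identity}
\Bigl|\frac1nZ^T(y-Z\theta)+\frac1nZ^TX(\theta-\theta^*)\Bigr|_\infty
=\Bigl|\frac1nZ^T(\xi-\Xi\theta)\Bigr|_\infty\le b(\theta).
\end{equation}
At $\theta=\theta^*$ this says that $\theta^*$ is feasible, so
$|\hat\theta|_1\le|\theta^*|_1$ and Lemma~\ref{lem} applies. At the
feasible point $\theta=\hat\theta$ it gives
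$|Z^TX\Delta/n|_\infty\le2b(\hat\theta)$. Since $X=Z-\Xi$ and
$|\Delta|_1\le2|\theta^*|_1$, we obtain
\begin{equation}\label{score}
|\Psi\Delta|_\infty
\le2b(\hat\theta)+\Bigl|\frac1n\Xi^TX\Delta\Bigr|_\infty
\le2b(\theta^*)+2\delta|\theta^*|_1=\nu .
\end{equation}

(i) By (\ref{cone}), Assumption RE($s$) applies to $\Delta$ and $K$.
Together with (\ref{score}) and $|\Delta|_1\le2sm$, it gives
\begin{equation}\label{chain}
\kappa^2sm^2\le\Delta^T\Psi\Delta\le\nu|\Delta|_1\le2\nu sm .
\end{equation}
Thus $m\le2\nu/\kappa^2$. Inserting this in (\ref{norms}) and
(\ref{chain}) proves (\ref{new1}).

(ii) All entries of $\Psi-(1+\rho)I$ lie in $[-\rho,\rho]$, and
$m\le|\Delta|_\infty$. Therefore
\[
(1+\rho)|\Delta|_\infty\le|\Psi\Delta|_\infty+\rho|\Delta|_1
\le\nu+2\rho s|\Delta|_\infty ,
\]
which is (\ref{new2}).
\end{proof}

\begin{remark}\label{compare}
Theorem~\ref{main} contains Theorem 3 of \cite{rt10} in full. The case
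$q=1$ of (\ref{new1}) is (\ref{old1}). Assumption RE($2s$) includes
RE($s$) with the same $\kappa$, and $2\cdot2^q\le4^q$, so (\ref{old2})
follows. If $\rho<(3\alpha s)^{-1}$ with $\alpha>1$, then
$\gamma>1-2/(3\alpha)>1/3$, and
\[
\frac1\gamma<\frac{3\alpha}{3\alpha-2}<\frac{3\alpha+1}{3(\alpha-1)} .
\]
Hence (\ref{new2}) implies (\ref{old3}).
\end{remark}

The quantity $\nu$ involves the unknown norm $|\theta^*|_1$. For small
$\delta$ it can be traded for the observable quantity
$\nu_1=2(1+\delta)\delta|\hat\theta|_1+2\varepsilon$, without repeating
the argument.

\begin{theorem}\label{observable}
In Theorem~\ref{main}, put $L=2\sqrt s/\kappa$ in case \textup{(i)} and
$L=\sqrt{2s/\gamma}$ in case \textup{(ii)}. If $\delta L<1$, the
corresponding bounds hold with $\nu_1/(1-\delta L)$ in place of $\nu$.
\end{theorem}

\begin{proof}
We used $\nu$ only as an upper bound on $w=|\Psi\Delta|_\infty$, so
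(\ref{new1}) and (\ref{new2}) hold with $w$ in its place. In particular,
$|X\Delta|_2/\sqrt n\le Lw$. In case (i) this is part of (\ref{new1}),
and in case (ii) it follows from
$\Delta^T\Psi\Delta\le w|\Delta|_1\le2sw|\Delta|_\infty\le2sw^2/\gamma$.
The first inequality in (\ref{score}) and the Cauchy--Schwarz
inequality now give
\[
w\le\nu_1+\delta|X\Delta|_2/\sqrt n\le\nu_1+\delta Lw .\qedhere
\]
\end{proof}

\begin{remark}
This implies Theorem 4 of \cite{rt10}. Testing RE($s$) on a coordinate
vector shows that $\kappa\le1$. The RE bounds of that theorem have the
factor $(1-4\delta s/\kappa^2)^{-1}$, and $4s/\kappa^2=L^2\ge L$. The
admissible range thus grows from $\delta<\kappa^2/(4s)$ to
$\delta<\kappa/(2\sqrt s)$. Its sup-norm bound is (\ref{old3}) with
$2\nu_1$ in place of $\nu$, for $\delta\le\kappa^2/(8s)$. There
$\gamma>1/3$, so that $\delta L\le\sqrt6/8<1/2$, and
Remark~\ref{compare} applies.
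\end{remark}

\begin{remark}
Signs are recovered by the usual thresholding argument (cf.\ \cite{l}).
Let $\tau$ be any of the above bounds on $|\Delta|_\infty$. If the
nonzero coordinates of $\theta^*$ exceed $2\tau$ in absolute value, then
deleting all $\hat\theta_j$ with $|\hat\theta_j|\le\tau$ leaves exactly
the sign pattern of $\theta^*$. Theorem 5 of \cite{rt10} asks only that
these coordinates exceed the threshold, but some margin is needed. For
$\Psi=I$, $\xi=0$, $\delta=0$ and $\Theta=\mathbb{R}^p$, the selector is
soft thresholding at level $\varepsilon$, and a coordinate
$\theta^*_j\in(\tau,\tau+\varepsilon]$ is deleted.
\end{remark}

\section{An extremal example}\label{sec4}

We check that the short proof loses nothing in the constants of
Theorem~\ref{main}, even for convex $\Theta$. Take $n=p=2s$, $\delta=0$
and $\varepsilon>0$, so that $\nu=2\varepsilon$. Let $\mathbf 1$ be the
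vector of ones, and set
\[
\Psi=(1+\rho)I-\rho\mathbf 1\mathbf 1^T,\qquad 0\le\rho<\frac1{2s-1}.
\]
This matrix is positive definite, satisfies Assumption C, and has
$\Psi\mathbf 1=\gamma\mathbf 1$. Let $Z=X=\sqrt n\,\Psi^{1/2}$, and
choose $\xi$ with $X^T\xi/n=\varepsilon\mathbf 1$. Put $a=\nu/\gamma$.
Let $\theta^*$ have $s$ coordinates equal to $-a$ and $s$ equal to zero,
and let $\Theta=\{\theta^*+ta\mathbf 1:0\le t\le1\}$.

On this segment $|\theta|_1=sa$ and
$Z^T(y-Z\theta)/n=(1-2t)\varepsilon\mathbf 1$, so every point of it
solves (\ref{mu}). The endpoint $t=1$ has $\Delta=a\mathbf 1$ and gives
equality in (\ref{new2}).

Next, for any $v$ and any $J$ with $|J|=s$, write $x=|v_J|_2$ and
$z=|v_{J^c}|_2$. Minimizing over $z$, we find
\[
v^T\Psi v\ge(1+\rho)(x^2+z^2)-\rho s(x+z)^2\ge\kappa^2x^2,
\qquad\text{where }\ \kappa^2=\frac{\gamma(1+\rho)}{1-(s-1)\rho}.
\]
Smaller sets $J$ can be enlarged, so RE($s$) holds with this $\kappa$.
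Since $|\Delta|_q^q=2sa^q$ and $\Delta^T\Psi\Delta=2s\nu a$, the ratios
of the left-hand to the right-hand sides in (\ref{new1}) are
$(\kappa^2/(2\gamma))^q$ and $\kappa^2/(2\gamma)$. Both tend to $1$ as
$\rho\uparrow1/(2s-1)$.

\end{document}
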